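\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the uniqueness of resolutions of generalized $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Suppose that $p : M \to X$ and $q : N \to X$ are cell-like maps of $3$--manifolds onto the same metric space. We prove that there are homeomorphisms $h : M \to N$ with $qh$ arbitrarily close to $p$. This settles the uniqueness problem for resolutions in dimension three, the case left open by Quinn's theorem. No assumption is made on the singular set of $X$. As an application we show that every locally resolvable generalized $3$--manifold is resolvable.
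\end{abstract}

\maketitle

\section*{Introduction}

A generalized manifold has the local algebraic topology of a manifold but need not be locally Euclidean anywhere. The usual way to study such a space is to \emph{resolve} it, that is, to exhibit it as the image of a genuine manifold under a cell-like map. Two questions arise at once: does a resolution exist, and is it determined by the space? The second is the \emph{uniqueness problem}, studied by Lacher in the 1970s; see \cite{lacher} and the recent account in \cite{alattar}. Bryant and Lacher \cite{bryantlacher} treated spaces with a discrete set of singular points. Quinn \cite{quinn1,quinn3} then proved that in dimensions at least four any two resolutions are related by homeomorphisms that almost commute with the maps.

Quinn's proof rests on the controlled $h$--cobordism theorem and does not apply in dimension three. There the result is known when the space being resolved is itself a manifold, by theorems of Armentrout \cite{armentrout} and Jakobsche \cite{jakobsche} combined with the Poincar\'e conjecture. Their arguments use the Euclidean structure of the target, whereas a cell-like image of $\mathbb{S}^3$ may contain no disk at all \cite{davermanwalsh}. Global rigidity theorems can provide some homeomorphism between two closed resolving manifolds, but they say nothing about where it sends points. The related work on existence has required the singular set to be small. To our knowledge the strongest result is that of Thickstun \cite{thickstun}, for singular sets of general position dimension one; see the survey \cite{crt}.

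In this paper we solve the uniqueness problem in dimension three without any restriction on the singularities (Theorem \ref{teo:main}). It follows that the existence of a resolution is a local question (Theorem \ref{teo:local}).

\section{Statement of results} \label{sec:statement}

A compact metric space is \emph{cell-like} if it has the shape of a point. A map is \emph{cell-like} if it is proper and onto and its fibres are cell-like. A \emph{generalized $3$--manifold} is a locally compact, finite dimensional, separable metric ANR with the local integral homology of $\mathbb{R}^3$. A \emph{resolution} of it is a cell-like map from a $3$--manifold without boundary. Given an open cover $\alpha$ of $X$, two maps into $X$ are \emph{$\alpha$--close} if their values at each point lie in a common member of $\alpha$.

\begin{theorem} \label{teo:main} Let $p : M \to X$ and $q : N \to X$ be cell-like maps of $3$--manifolds without boundary onto a metric space. For every open cover $\alpha$ of $X$ there is a homeomorphism $h : M \to N$ such that $qh$ is $\alpha$--close to $p$.
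\end{theorem}

The manifolds need not be compact, orientable or irreducible. It is the noncompact case that yields our second result.

\begin{theorem} \label{teo:local} If every point of a generalized $3$--manifold $X$ has an open neighbourhood that admits a resolution, then $X$ admits a resolution.
\end{theorem}

\begin{corollary} \label{cor:action} Let $p : M \to X$ be a resolution of a generalized $3$--manifold, and let a group $\Gamma$ act freely and properly discontinuously on $X$. Then $p$ can be approximated by resolutions $M \to X$ that are equivariant for some free, properly discontinuous action of $\Gamma$ on $M$. In particular, a finite group acting freely on a cell-like image of $\mathbb{S}^3$ acts freely on $\mathbb{S}^3$.
\end{corollary}

\begin{remark} We do not prove that every generalized $3$--manifold has a resolution. Theorem \ref{teo:local} reduces that conjecture to arbitrarily small open sets. We use the Poincar\'e conjecture \cite{morgantian}, as one must: collapsing a spine of a fake $3$--sphere minus a ball would give a second resolution of $\mathbb{S}^3$.
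\end{remark}

To prove Theorem \ref{teo:main} we cover $X$ with four families of disjoint small open sets, and improve a map $N \to M$ until it is a homeomorphism over one, two, three and finally all four of them. The improvements are made by splitting along surfaces, following Waldhausen \cite{waldhausen}; Shalen \cite{shalen} used this method for the triangulation problem. The difficulty is that a small surface chosen near the singular set can only be made incompressible in a small region. Compressing it further may drag it a long way, and all control is then lost. We prevent this by drilling out almost all of the rest of the manifold. What remains lies near the preimage of a complex in which every $2$--cell has been replaced with a punctured torus, as in the construction of Pontryagin surfaces. Such a complex imposes no relations on the fundamental group of the region, so the surface becomes incompressible globally.

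Section \ref{sec:small} collects preliminaries, and Section \ref{sec:matchings} formulates the statement that is proved by induction. Its first case is established in Section \ref{sec:one}. The inductive step consists of a controlled splitting result (Section \ref{sec:cut}) and the drilling construction (Section \ref{sec:barrier}). The three results above are deduced in Section \ref{sec:proofs}.

\section{Small sets} \label{sec:small}

Until Section \ref{sec:proofs} we fix $p$ and $q$ as in Theorem \ref{teo:main}. We assume that $X$ is connected, so that $M$ and $N$ are connected too, and we give $X$ a metric of diameter $1$. We triangulate $M$ and $N$ and take submanifolds to be piecewise linear. If $A$ is a subset of $M$ or $N$ and $U \subseteq X$, then $A_U$ denotes the part of $A$ lying over $U$.

We use the following facts about cell-like maps. They apply equally to $q$.
\begin{itemize}
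\item[(C1)] $X$ is a generalized $3$--manifold of dimension three \cite{kozlowskiwalsh,lacher}. In particular it is locally connected and no point separates it. Every open cover of $X$ is refined by a cover that is the union of four families of disjoint open sets \cite{ostrand}.
\item[(C2)] For every open $U \subseteq X$ the map $p : M_U \to U$ is a proper homotopy equivalence. A map from a polyhedron to $U$ can be lifted up to an arbitrarily small homotopy, extending a lift given on a subpolyhedron. Preimages of connected sets are connected \cite{haver,lacher}.
\end{itemize}

A surface will be called \emph{injective} in a manifold if each of its components is $\pi_1$--injective. Besides the loop and sphere theorems, we need the following results.
\begin{itemize}
\item[(T1)] Let $F$ be a compact, two-sided, injective surface without sphere components in an orientable irreducible $3$--manifold $Y$ that is not closed. Let $g$ be a map from a $3$--manifold to $Y$, transverse to $F$. Any compression of $g^{-1}(F)$ is realized by a homotopy of $g$ supported near the compressing disk. A sphere of $g^{-1}(F)$ that bounds a ball is removed by a homotopy supported near that ball \cite[proof of Lemma 6.5]{hempel}.
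\item[(T2)] A $\pi_1$--injective map between closed orientable surfaces of positive genus is homotopic to a covering. A $\pi_1$--injective map between compact connected surfaces that restricts to a homeomorphism of their nonempty boundaries is homotopic, relative to the boundary, to a homeomorphism \cite[Theorem 13.1]{hempel}.
\item[(T3)] Suppose that a $\pi_1$--injective map between compact, connected, orientable, irreducible $3$--manifolds restricts to a homeomorphism of their nonempty boundaries. Then this restriction extends to a homeomorphism \cite[Theorem 13.6]{hempel}.
\item[(T4)] Let $Y$ be orientable and irreducible, and let $A \subseteq \partial Y$ be a compact injective surface. Let $S$ be a compact, connected, two-sided, injective, properly embedded surface with $\emptyset \neq \partial S \subseteq A$. If $S$ is homotopic into $A$ relative to $\partial S$, then it is parallel to a subsurface of $A$. If $Y$ is compact and connected, and two of its boundary components are injective and carry conjugate subgroups, then $Y$ is a product \cite[Lemmas 5.3 and 5.1]{waldhausen}.
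\end{itemize}
(The first part of (T4) reduces to the compact case by enclosing the homotopy in a compact irreducible submanifold.)

Call an open set $U \subseteq X$ \emph{good} if it is relatively compact, has diameter less than $1/3$ and connected complement, and is contractible in some open set $U^* \neq X$.

Good sets are abundant. Let $K$ be a continuum with connected complement. Suppose that it has a neighbourhood $O$ that satisfies all these conditions except perhaps the one on the complement, and whose frontier is disjoint from $K$. The frontier of $O$ lies in a continuum $Z \subseteq X - K$, and then $O - Z$ is a good neighbourhood of $K$. In particular every point has arbitrarily small good neighbourhoods.

\begin{lemma} \label{lem:good} Let $U$ be good. Then $M_U$ is orientable, and every closed connected surface in $M_U$ bounds a unique compact submanifold of $M_U$. This submanifold is irreducible, and it is a ball if the surface is a sphere. The same holds in $N_U$.
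\end{lemma}
\begin{proof} By (C2), $M_U$ is contractible in $M_{U^*}$, which has no closed components. Thus $M_U$ is orientable and the surface bounds a unique compact $Q \subseteq M_{U^*}$. The connected set $M - M_U$ misses $\partial Q$ and is not contained in $M_{U^*}$, so it misses $Q$. A null-homotopic sphere bounds a compact contractible submanifold \cite[Proposition 3.10]{hatcher}, which is a ball by the Poincar\'e conjecture. Finally, $M - Q$ is connected and is not contained in $M_U$. Hence a ball in $M_U$ whose boundary is in $\inte Q$ lies in $Q$.
\end{proof}

We say that the surface \emph{encloses} the subsets of this submanifold.

From now on a \emph{cover} is a locally finite cover of $X$ by relatively compact open sets of diameter less than $1/4$. We write $\St(U,\alpha)$ for the union of the members of $\alpha$ that meet $U$. A subset of $X$, $M$ or $N$ is \emph{$\alpha$--small} if its image in $X$ lies in a member of $\alpha$. A homotopy is $\alpha$--small if its tracks are.

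Our statements have the form ``for every $\alpha$ there is $\beta$''. In their proofs, \emph{small} means small for a cover obtained from $\beta$ by a bounded number of operations of two kinds: taking stars, and passing to a coarser cover by good sets or by connected sets. Since $\beta$ is chosen last, the resulting cover can be made to refine any given one.

\begin{lemma} \label{lem:continua} For every $\alpha$ there is $\beta$ with the following property. Any closed set $C \subseteq X$ covered by a family of disjoint $\beta$--small open sets is contained in the union of a discrete family of $\alpha$--small continua. Each of these meets $C$, has connected complement, and has arbitrarily close good neighbourhoods.
\end{lemma}
\begin{proof} The set $C$ is the union of a discrete family of small compact sets. Enlarging each of them slightly to a finite union of continua, we cover $C$ with a discrete family of small continua that meet it. Each such continuum $K$ lies in a member $G$ of a fixed cover by small good sets. Let $\hat K \subseteq G$ be the complement of the component of $X - K$ that contains $X - G$. It is a continuum with connected complement.

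Given two of the continua $K$ and $K'$, choose a point $z$ outside both good sets. If $K' \subseteq \hat K$ then $\hat K' \subseteq \hat K$, and symmetrically. If neither inclusion holds, the connected set $\hat K$ misses $K'$ and lies in the component of $X - K'$ that contains $z$. So the sets $\hat K$ are nested or disjoint. They form a locally finite family, and we take the maximal ones.
\end{proof}

\section{Matchings} \label{sec:matchings}

A \emph{domain} is a closed subset $P \subseteq M$ that is a $3$--dimensional submanifold. Its \emph{exterior} is $W = M - \inte P$.

\begin{definition} A domain $P$ has \emph{$\alpha$--width at most $k$} if $p(P)$ is covered by $k$ families of disjoint $\alpha$--small open sets. It is \emph{$\alpha$--admissible} if its exterior is irreducible and every point of $M$ is joined to $P$ by an $\alpha$--small path.
\end{definition}

\begin{definition} An \emph{$\alpha$--matching over $P$} is a proper map $g : N \to M$ such that:
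\begin{itemize}
\item[(M1)] $pg$ is $\alpha$--close to $q$;
\item[(M2)] $P' = g^{-1}(P)$ is a domain in $N$ and $g : P' \to P$ is a piecewise linear homeomorphism;
\item[(M3)] whenever $U \subseteq X$ is open and $c$ is a loop in $W' = g^{-1}(W)$ such that $gc$ is null-homotopic in $W_U$, the loop $c$ is null-homotopic in $W'_{\St(U,\alpha)}$.
\end{itemize}
\end{definition}

A matching over $M$ is a homeomorphism, so our goal is the case $k = 4$ of the following result.

\begin{theorem} \label{teo:width} Let $1 \leq k \leq 4$. For every $\alpha$ there is $\beta$ such that there is an $\alpha$--matching over every $\beta$--admissible domain of $\beta$--width at most $k$.
\end{theorem}

We shall need three lemmas about matchings.

\begin{lemma} \label{lem:degree} Let $g : Y' \to Y$ be a proper map between connected manifolds of the same dimension. Suppose that $g^{-1}(\partial Y) = \partial Y' \neq \emptyset$ and that $g$ embeds $\partial Y'$. Then $g(\partial Y') = \partial Y$ and $g$ is $\pi_1$--surjective.
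\end{lemma}
\begin{proof} Lift $g$ to the covering of $Y$ that corresponds to $g_*\pi_1(Y')$. The lift is proper and some boundary point has exactly one preimage, so its degree modulo $2$ is one. Hence it maps $\partial Y'$ onto the whole boundary of the covering. Since $g$ is injective on $\partial Y'$, the covering has one sheet.
\end{proof}

\begin{lemma} \label{lem:irr} Let $P$ be $\beta$--admissible, with $\beta$ sufficiently fine, and let $U$ be a small good set. Then $W_U$ is irreducible. If $g$ is a $\beta$--matching over $P$, then $W'_U$ is also irreducible, and every point of $N$ is joined to $P'$ by a small path.
\end{lemma}
\begin{proof} A sphere in $W_U$ bounds a ball in $W$ and a ball in $M_U$. If they were different their union would be $M$, and $P$ would lie in $M_U$. This is impossible, because $X$ has points at distance more than $1/4$ from $U$. So $W_U$ is irreducible. It is orientable and has no closed components, so its components are aspherical.

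A sphere in $W'_U$ bounds a ball $B \subseteq N_U$. Choose a small good set $V$ with $g(B) \subseteq M_V$. The map $g|_{\partial B}$ extends to a map of a ball into $W_V$, and together with $g|_B$ this gives a map $\mathbb{S}^3 \to M_V$. If $B$ met $P'$, this map would have odd degree over an interior point of $P$. But $M_V$ has no closed components, so $B \subseteq W'$.

Finally, given $x \in N$, join $g(x)$ to a point $y \in P$ by a small path. Then $q(x)$ and $qg^{-1}(y)$ lie in a small connected open set, whose preimage in $N$ is connected.
\end{proof}

\begin{lemma} \label{lem:restrict} For every $\alpha$ there is $\beta$ such that a $\beta$--matching over $P$ is an $\alpha$--matching over every domain $P_0 \subseteq P$.
\end{lemma}
\begin{proof} Only (M3) needs proof. Let $W_0$ be the exterior of $P_0$, and suppose that $gc$ is null-homotopic in $(W_0)_U$. If the null-homotopy misses $P$, we apply (M3) for $P$.

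Otherwise, as in the previous proof, $c$ is joined to $P'$ by a path lying over a bounded iterated star of $U$. Enlarge $U$ by a bounded number of stars so that the component $\Omega$ of $g^{-1}((W_0)_U)$ containing $c$ meets $P'$. Now $\Omega$ is glued from pieces of $P'$, on which $g$ is a homeomorphism, and from components of $g^{-1}(W_U)$ that meet $\partial W'$. By Lemma \ref{lem:degree} the latter correspond bijectively and $\pi_1$--surjectively to the components of $W_U$ that meet $\partial W$. By van Kampen's theorem, $c$ is a product in $\Omega$ of conjugates of loops in $W'$ whose images are null-homotopic in $W_U$. Apply (M3) to each of these.
\end{proof}

\section{Domains of width one} \label{sec:one}

\begin{proposition} \label{prop:one} Theorem \ref{teo:width} holds for $k = 1$.
\end{proposition}
\begin{proof} By Lemma \ref{lem:continua}, $p(P)$ is covered by a discrete family of small continua $K_i$ that meet it. Choose a discrete family of small good neighbourhoods $V_i$ of the $K_i$, and put $U_i = V_i - K_i$. We shall construct a matching over a domain that contains every $M_{K_i}$, which suffices by Lemma \ref{lem:restrict}. For the moment we fix $i$ and drop it from the notation.

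A sphere in $M_U$ bounds a ball in the interior of $W_V$, by Lemma \ref{lem:irr}. This ball misses $M_K$, which is connected and meets $P$. So $M_U$ is irreducible and aspherical. By (C2) $N_U$ is aspherical as well, and therefore irreducible. Lemma \ref{lem:good} gives $H_2(M_V) = H_3(M_V) = 0$, whence
\[ H_2(U) \cong H_3(M_V, M_U) \cong \mathbb{Z}. \]
A closed connected surface in $M_U$ or $N_U$ represents a generator if it encloses the preimage of $K$, and represents zero otherwise.

Take a compact neighbourhood of $M_K$ in $M_V$ and compress its boundary as far as possible in $M_U$. Some component $\Sigma$ of the result encloses $M_K$. It is injective in $M_U$ and is not a sphere. Let $Q \subseteq M_V$ be the submanifold that it bounds. By (C2) there is a proper homotopy equivalence $u : N_U \to M_U$ such that $pu$ is properly homotopic to $q$.
\medskip

{\it Claim.} After a compactly supported homotopy, $u$ is transverse to $\Sigma$ and maps $\Sigma' = u^{-1}(\Sigma)$ homeomorphically onto it.
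\smallskip

{\it Proof.} By (T1) and (T2) we may assume that each component of $u^{-1}(\Sigma)$ covers $\Sigma$. There is at least one, since $u$ has degree $\pm 1$. The computation of $H_2(U)$ shows that all these coverings have one sheet and that all the components enclose $N_K$. So they are nested surfaces $\Sigma'_1, \ldots, \Sigma'_m$.

Suppose $m > 1$. We use the binding ties of Stallings \cite{stallings}. Let $z_j \in \Sigma'_j$ be the preimages of a point of $\Sigma$. A \emph{tie} is a path between two different $z_j$ whose image is a null-homotopic loop. Ties exist because $u$ is a homotopy equivalence. Choose one that crosses the surfaces only at the $z_j$ and as few times as possible.

If it has interior crossings, consider the tree dual to the lifts of $\Sigma$ in the universal cover. The image of the tie gives a closed walk in this tree, so some subpath between consecutive points $z_j$ has an image homotopic into $\Sigma$. If its ends are on the same $\Sigma'_j$, the subpath is homotopic into $\Sigma'_j$, since $u$ is $\pi_1$--injective, and crossings can be removed. If they are on different surfaces, composing it with a loop in one of them gives a tie without interior crossings. Both alternatives contradict minimality.

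Thus there is a tie in the region between two consecutive surfaces. It identifies their fundamental groups in $\pi_1(N_U)$, and hence in the group of the region, which is therefore a product by (T4). On this product $u$ is homotopic into $\Sigma$ relative to the boundary, so both surfaces can be removed. We repeat until $m = 1$. $_{\blacksquare}$
\medskip

Let $Q' \subseteq N_V$ be bounded by $\Sigma'$. Each component of $N_U - \Sigma'$ accumulates on $N_K$ or on the frontier of $N_V$. Since $pu$ is properly homotopic to $q$, it follows that $u$ sends the inner side of $\Sigma'$ to the inner side of $\Sigma$, and the outer side to the outer side. On each side $u$ induces a bijection of components and isomorphisms of fundamental groups. Indeed, injectivity follows from that of the two surfaces, and surjectivity from Lemma \ref{lem:degree}.

We now restore the index $i$ and assemble the maps $u_i$. Choose open sets $L_i \supseteq p(\Sigma_i)$ with compact closure in $U_i$. Let $Y$ be obtained from $M$ by collapsing each fibre of $p$ over $X - \bigcup L_i$ to a point. The quotient map $\pi : M \to Y$ is cell-like, so (C2) applies to it. Away from the $L_i$ we identify $Y$ with $X$.

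Outside a compact subset of $N_{U_i}$, the tracks of the proper homotopy from $pu_i$ to $q$ miss $\bar L_i$. We can therefore use this homotopy to construct a map $\bar g : N \to Y$ with two properties:
\begin{itemize}
\item it equals $q$ outside compact subsets of the $N_{U_i}$;
\item on $N_{U_i}$ it is homotopic to $\pi u_i$, by a homotopy that is stationary near $\Sigma'_i$ and misses $\pi(\Sigma_i)$ elsewhere.
\end{itemize}
Choose compact sets $L_i^* \subseteq U_i$ containing $\bar L_i$ and $q(\Sigma'_i)$, and so large that the points where $\bar g$ differs from $q$, as well as their images, lie over $L^* = \bigcup L_i^*$.

Let $O \subseteq X$ be an open set containing each $V_i$ that it meets. It is covered by the open sets $O \cap \bigcup U_i$ and $O - L^*$. Preimages of these two sets in $N$ and in $Y$ correspond under $\bar g$. Over each of them and over their intersection, and on either side of the surfaces, $\bar g$ induces a bijection of components and isomorphisms of fundamental groups. By van Kampen's theorem the same is true over $O$.

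Lift $\bar g$ through $\pi$, up to a very small homotopy, to a map $g : N \to M$ that equals $u_i$ near $\Sigma'_i$ and preserves sides. Then $pg$ is close to $q$. The previous paragraph, applied to the outer side, gives (M3) for the domain $\bigcup Q_i$. Applied to the inner side with $O = V_i$, it shows that $g : Q'_i \to Q_i$ is $\pi_1$--injective. By Lemma \ref{lem:good} and (T3) we may replace $g$ on each $Q'_i$ by a homeomorphism with the same boundary values. This is the required matching.
\end{proof}

\section{Cutting along injective surfaces} \label{sec:cut}

This section shows that a matching can be extended over small pieces of the exterior, provided that they are cut off by globally injective surfaces.

\begin{proposition} \label{prop:cut} For every $\alpha$ there is $\beta$ with the following property. Let $P$ be a $\beta$--admissible domain over which there is a $\beta$--matching $g$. Let $R \subseteq W$ be a closed subset that is a $3$--dimensional submanifold with $\beta$--small components. Suppose that its frontier $F$ in $W$ is a properly embedded surface that is injective in $W$ and has no closed components. Then there is an $\alpha$--matching over a domain containing $P \cup R$.
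\end{proposition}

We call the components $F_v$ of $F$ \emph{walls}. The proof has four stages.
\smallskip

\fbox{Stage 1} Find a small copy of each wall in $W'$.
\smallskip

\fbox{Stage 2} Make the copies disjoint while keeping them small.
\smallskip

\fbox{Stage 3} Modify $g$ so that it becomes a matching over the walls.
\smallskip

\fbox{Stage 4} Extend it over the components of $R$.
\smallskip

First choose a sufficiently fine cover $\gamma$ made of four families of disjoint sets, which we call \emph{colours}. Take $\beta$ so fine that the double $\beta$--star of each $p(F_v)$ lies in a member $O$ of $\gamma$, and assign $F_v$ to one such $O$. For the rest of the section ``small'' refers to $\gamma$.

By a \emph{copy} of $F_v$ we mean a small properly embedded surface $F'_v \subseteq W'$ for which there is a map $g_v : W' \to W$ with the following properties. It is joined to $g$ by a small homotopy relative to $\partial W'$, it is transverse to $F_v$, and it maps $g_v^{-1}(F_v) = F'_v$ homeomorphically onto $F_v$. Copies are injective in $W'$, and copies of different walls have disjoint boundaries.

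\subsection{Stage 1} We treat each $O \in \gamma$ separately, always starting from $g$. Let $F^O$ be the union of the finitely many walls assigned to $O$, and make $g$ transverse to it. The surface $g^{-1}(F^O)$ lies in $W'_O$. Compress it as far as possible inside $W'_O$ and remove the spheres. By Lemma \ref{lem:irr} and (T1), this is achieved by a small homotopy of $g$. Let $\hat g$ be the resulting map and $\hat F = \hat g^{-1}(F^O) \subseteq W'_O$.

We claim that $\hat g : \hat F \to F^O$ is $\pi_1$--injective on each component. Let $c$ be a loop in its kernel. Compressions only add disks, so $c$ is homotopic in $W'_O$ to a loop $c_0$ in some original surface $g^{-1}(F_v)$. The loop $gc_0$ is null-homotopic in $W$, and therefore in $F_v$. By (M3) and the choice of $O$, the loop $c_0$ is null-homotopic in $W'_O$. So is $c$, and since $\hat F$ is incompressible there, $c$ is trivial in $\hat F$.

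Walls have free fundamental groups, so $\hat F$ has no closed components. By Lemma \ref{lem:degree} it has exactly one component over each wall, and by (T2) we may assume that this component is mapped homeomorphically. We have thus found copies of all the walls. Those of the same colour are disjoint, since different sets $O$ of that colour are disjoint.

\subsection{Stage 2} We add the colours one at a time. Let $\mathcal{A}$ be the union of the copies of the earlier colours, already disjoint. Let $\mathcal{B}$ be the union of the copies of the next colour, in general position with $\mathcal{A}$.
\medskip

{\it Claim.} If a component $B$ of $\mathcal{B}$ meets $\mathcal{A}$, then a subsurface of $B$ is parallel to a subsurface of a component $A$ of $\mathcal{A}$ across a small product region. This region misses $\partial W'$ and its interior misses $\mathcal{A}$.
\smallskip

{\it Proof.} If some intersection curve bounds a disk in $B$, take an innermost one. It also bounds a disk in the corresponding component $A$. The two disks bound a small ball in $W'$ by Lemma \ref{lem:irr}. The interior of the ball misses $\mathcal{A}$, because every copy reaches $\partial W'$. So we may assume that all intersection curves are essential.

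Let $A = F'_v$ meet $B = F'_w$, and let $a \subseteq B$ be a path with ends on $\partial B$. We first show that $a$ is homotopic off $A$ within a small set, relative to its ends. The path $g_v a$ is homotopic in a small set $W_U$ to $g_w a$, which lies in $F_w$ and so misses $F_v$. Suppose that $a$ crosses $A$, and look at the lifts of $F_v$ in the universal cover of $W_U$. We find a subpath between consecutive crossings whose image is homotopic into $F_v$. Closing it with a suitable path in $A$ gives a loop whose image is null-homotopic in $W_U$. By (M3) this loop is null-homotopic in $W'_{\St(U,\beta)}$, so two crossings can be removed. The new path stays near $A \cup B$, and the class of its image in $W_U$ is unchanged. We can therefore repeat the step with the same $U$.

Now take a small good set $V$ such that $W'_V$ contains $B$, the copies that it meets, and all these homotopies. In the universal cover of $W'_V$, the lifts of those copies are dual to a tree. We have just shown that the whole boundary of a lift $\tilde B$ of $B$ lies over a single vertex. The image of $\tilde B$ in the tree is bounded, because every point of $B$ is joined to $\partial B$ by a path with boundedly many crossings.

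Cut $\tilde B$ along the lifts and take a piece lying over a vertex as far as possible from that one. Its boundary lies in a single lift of some $A$. Both this lift and the adjacent complementary region are contractible. Hence the corresponding piece of $B$ is homotopic into $A$, relative to its boundary, in the manifold obtained by cutting $W'_V$ along the copies that meet $B$. By (T4) it is parallel into $A$. The remaining copies in $\mathcal{A}$ miss the boundary of the product region and reach $\partial W'$, so they miss the region. $_{\blacksquare}$
\medskip

Use an isotopy supported near the product region to push all of $\mathcal{B}$ that it contains across $A$. Any component of $\mathcal{B}$ that is moved meets $A$, since it reaches $\partial W'$, and it loses at least one intersection curve. No new curves appear. Consequently each component is moved finitely many times, by isotopies supported in one small set. It always stays in the union of its original position and thin neighbourhoods of the copies that it originally met.

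We may therefore run through the components of $\mathcal{B}$ in turn and make $\mathcal{B}$ disjoint from $\mathcal{A}$. The moved surfaces are still copies, as one sees by composing $g_v$ with the inverse isotopy. Since there are only four colours, we end with disjoint small copies of all the walls.

\subsection{Stage 3} After a small homotopy relative to $\partial W'$, the map $g$ sends a bicollar of each $F'_v$ homeomorphically onto a bicollar of $F_v$. Let $W_1$ and $W'_1$ be the manifolds left after removing the open bicollars. Then $g : \partial W'_1 \to \partial W_1$ is a homeomorphism, but $g$ need not send $W'_1$ into $W_1$. We make three observations.
\begin{enumerate}
\item \emph{If $a$ is a small path in $W'_1$ with ends in $\partial W'_1$, then $ga$ is homotopic to a path in $W_1$, relative to its ends and within a small subset of $W$.}

Prolong $a$ along the frontiers of the bicollars so that its ends are in $\partial W'$. For each bicollar met by $ga$, this path is homotopic to $g_v a$, which misses $F_v$. Take a small set $W_U$ containing these bicollars and homotopies. In its universal cover, no lift of these bicollars separates the ends of a lift of $ga$. So every excursion from the region containing the ends can be replaced by a path in the frontier of a bicollar.

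\item \emph{A loop in $W_1$ that is null-homotopic in $W_U$ is null-homotopic in the part of $W_1$ over a small star of $U$. The same holds for $W'_1 \subseteq W'$.}

Cut the singular disk off along the frontiers of the bicollars, which are small and injective.

\item \emph{For a small good set $U$, the manifolds $(W_1)_U$ and $(W'_1)_U$ are irreducible.}

This follows from Lemma \ref{lem:irr}, because each bicollar reaches the boundary of the exterior.
\end{enumerate}

Triangulate $W'_1$ finely. By Lemma \ref{lem:irr} each vertex $x$ is joined in $W'_1$ to $\partial W'_1$ by a small path $c_x$, which we take constant if $x$ is already on the boundary. We define $g_1 : W'_1 \to W_1$, equal to $g$ on the boundary, as follows. Send $x$ to the image under $g$ of the end of $c_x$. Send an interior edge $e$ from $x$ to $y$ to the path that (1) provides for $c_x^{-1} e\, c_y$. On the $1$--skeleton, $g_1$ is then joined to $g$ by a small homotopy in $W$. Extend $g_1$ over the triangles by (2) and over the tetrahedra by (3), with small images. Finally, push the image of the interior off $\partial W_1$, and put $g_1 = g$ outside $W'_1$.

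This map satisfies (M1) and (M2) over the union of $P$ and the bicollars. To check (M3), let $c$ be a loop in $W'_1$, which we may assume to lie in the $1$--skeleton. If $g_1 c$ is null-homotopic in $(W_1)_U$, then $gc$ is null-homotopic in $W$ over a small star of $U$. Now apply (M3) for $g$, and then (2).

\subsection{Stage 4} Let $Q$ be a component of $W_1$ contained in $R$. It is compact and small, and so is $Q' = g_1^{-1}(Q)$. By Lemma \ref{lem:degree}, $Q'$ is connected. Both are orientable and irreducible by (3), and $g_1 : Q' \to Q$ is $\pi_1$--injective by (M3). By (T3) we can replace $g_1$ on each such $Q'$ by a homeomorphism with the same boundary values. This does not affect (M3) on the other components of $W'_1$, and it proves Proposition \ref{prop:cut}. \qed

\section{Lowering the width} \label{sec:barrier}

We now construct the walls to which Proposition \ref{prop:cut} will be applied. This takes place entirely in $M$.

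\begin{proposition} \label{prop:design} Let $1 \leq k \leq 3$. For every $\alpha$ there is $\beta$ with the following property. Given a $\beta$--admissible domain $P$ of $\beta$--width at most $k+1$, there are an $\alpha$--admissible domain $P_0$ of $\alpha$--width at most $k$, with exterior $W_0$, and a closed $3$--dimensional submanifold $R \subseteq W_0$ such that:
\begin{itemize}
\item[(i)] $P \subseteq P_0 \cup R$ and the components of $R$ are $\alpha$--small;
\item[(ii)] the frontier of $R$ in $W_0$ is a properly embedded surface that is injective in $W_0$ and has no closed components.
\end{itemize}
\end{proposition}

The algebra behind the construction is the following observation.

\begin{lemma} \label{lem:tori} Let a complex be obtained from a subcomplex $B$ by adding vertices and edges, and attaching once-punctured tori along their boundaries. Then every component of $B$ is $\pi_1$--injective in it.
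\end{lemma}
\begin{proof} It suffices to show that a group $G$ injects into
\[ \langle G, a, b \mid [a,b] = w \rangle \]
for any $w \in G$. Embed $G$ as the zeroth coordinate of $G^{\mathbb{Z}} \rtimes \mathbb{Z}$. There $w$ is a commutator of the shift and the sequence that equals $w$ at nonnegative indices and $1$ at negative ones. So this embedding factors through the group above.
\end{proof}

\subsection{The walls} Write $p(P) = E \cup C$, with $E$ and $C$ closed, so that $E$ is covered by the first $k$ families and $C$ by the last one. Cover $C$ by small continua $K_v$ as in Lemma \ref{lem:continua}. Add to $E$ a point $x_v$ of the frontier of each $K_v$. These points form a discrete set, so after adjusting the first family $E$ is still covered by $k$ families of disjoint small open sets. We call their members \emph{patches}.

Choose a closed neighbourhood $H$ of $E$ that is covered by the patches. Choose also a domain $D$ with $M_E \subseteq \inte D$ and $p(D) \subseteq \inte H$. The interior of $D$ contains the preimage of a connected neighbourhood of each $x_v$. Take a discrete family of small good neighbourhoods $G_v$ of the $K_v$, so close that $G_v$ does not contain that neighbourhood of $x_v$. Put
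\[ A = \bigcup_v (G_v - K_v), \qquad B = M_A - \inte D. \]

Take a compact neighbourhood of $M_{K_v}$ in $M_{G_v}$ with boundary transverse to $\partial D$. Compress the part of this boundary outside $\inte D$ as far as possible in $B$. Some component of the resulting closed surface encloses $M_{K_v}$; let $Q_v \subseteq M_{G_v}$ be the submanifold that it bounds. By the choice of $G_v$, the connected surface $\partial Q_v$ meets $\inte D$. Thus, putting $Q = \bigcup Q_v$, the surface
\[ F = \partial Q - \inte D \]
has no closed components and is injective in $B$. Also $P \subseteq D \cup Q$.

The surface $F$ need not be injective in the exterior of $D$. We remedy this by enlarging $D$.

\subsection{The barrier} Choose open sets $A'$ and $A''$ with
\[ p(\partial Q) \subseteq A', \qquad \overline{A'} \subseteq A'', \qquad \overline{A''} \subseteq A. \]
Then $X_0 = \overline{A''} - \inte H$ is a closed subset of $X$ contained in the open set $A - p(D)$.

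Let $\mathcal{V}$ be a cover of order at most four by small sets, each of which either misses $H$ or lies in a patch. Let $\kappa : X \to \mathcal{N}$ be a canonical map to its nerve, which has dimension at most three. Let $\mathcal{N}_0$ be the smallest subcomplex containing $\kappa(X_0)$. Since $X$ is an ANR, for sufficiently fine $\mathcal{V}$ there is a map $\lambda : \mathcal{N}_0 \to A - p(D)$ such that $\lambda\kappa|_{X_0}$ is homotopic in $A - p(D)$ to the inclusion.

Label each vertex $V$ of $\mathcal{N}$ by a patch containing $V$ if $V$ meets $H$, and by $V$ itself otherwise. Consider the full subcomplex $J$ of the barycentric subdivision spanned by the barycentres of the simplices that carry at least $k+1$ different labels. Its dimension is at most $3-k$.

For a set $\Lambda$ of at most $k$ labels, let $O_\Lambda$ be the union of the open stars, in the subdivision, of the barycentres of the simplices whose set of labels is $\Lambda$. These sets cover $\mathcal{N} - J$. Those with $|\Lambda|$ fixed are disjoint, because two nested simplices with equally many labels have the same labels. Each $\kappa^{-1}(O_\Lambda)$ lies in any label from $\Lambda$, and so it is small.

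When $k = 1$ we modify $J$. Each of its triangles has its interior inside an open tetrahedron of $\mathcal{N}$. In a tiny ball around an interior point, add an unknotted handle to the triangle, and share the ball accordingly between the sets $O_\Lambda$ on its two sides. The properties just stated are preserved, since the tetrahedron carries both labels. For every $k$, the complex $J$ is now made of vertices, edges and once-punctured tori. Those contained in $\mathcal{N}_0$ form the subcomplex $J_0 = J \cap \mathcal{N}_0$.

Put $Z = \kappa^{-1}(J)$. A point of $H$ lies in at most $k$ patches, so $Z$ misses $H$. We have also seen that $X - Z$ is covered by $k$ families of disjoint small open sets.

Let $r : \nu \to J$ be a retraction of an open regular neighbourhood of $J$ that preserves every simplex of $\mathcal{N}$. Then $T = \kappa^{-1}(\nu) - H$ is an open neighbourhood of $Z$. Choose a domain $D'$, in general position with $D$, that misses $\partial Q \cup M_Z$ and contains in its interior the preimage of $X - (A' \cup T)$. Define
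\[ P_0 = D \cup D', \qquad R = Q \cap W_0, \]
where $W_0$ is the exterior of $P_0$. Since $p(P_0)$ misses $Z$, the domain $P_0$ has width at most $k$. Condition (i) holds, and the frontier of $R$ is $F$.
\medskip

{\it Claim.} $F$ is injective in $W_0$.
\smallskip

{\it Proof.} Let $s : A - p(D) \to M_{A - p(D)} \subseteq B$ be a homotopy inverse of $p$. Attach $J$ to $B$ along $s\lambda : J_0 \to B$ to form a space $Y$. By Lemma \ref{lem:tori}, $B$ is $\pi_1$--injective in $Y$, and hence so is $F$. It is enough to find a map $\rho : W_0 \to Y$ that is the identity on $F$.

We have $T \cap A'' \subseteq X_0$. By the choice of $\lambda$ and $r$, there is a homotopy $\theta_t : M_{T \cap A''} \to B$ from the inclusion to $s\lambda r\kappa p$. Choose $\tau : X \to [0,1]$ equal to $0$ on $A'$ and to $1$ on an open neighbourhood $A^\infty$ of $X - A''$. Put
\[ \rho(x) = \begin{cases} x & \text{if } p(x) \in A', \\ \theta_{\tau(p(x))}(x) & \text{if } p(x) \in T \cap A'', \\ r\kappa p(x) & \text{if } p(x) \in T \cap A^\infty. \end{cases} \]
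These three open conditions cover $W_0$, which lies over $A' \cup T$, and the formulas agree in $Y$ where they overlap. Since $F$ lies over $A'$, the claim follows. $_{\blacksquare}$

\subsection{Irreducibility} It remains to make $P_0$ admissible. Call a ball \emph{free} if its boundary misses $P_0 \cup \partial Q$ and one of the following holds:
\begin{itemize}
\item[(a)] it lies in $\inte Q$;
\item[(b)] it misses $P$ and its boundary misses $Q$.
\end{itemize}
Delete every component of $P_0$ that lies in a free ball, and every $Q_v$ that lies in a ball of type (b). Denote the resulting objects by $P_0^*$, $Q^*$, $W_0^*$, $R^*$ and $F^*$. Condition (i) and the bound on the width still hold. The surface $F^*$ consists of the components of $F$ on the surviving $\partial Q_v$. Every free ball lies in $W_0^* - F^*$.

A compact $2$--dimensional polyhedron in $W_0^*$ can be moved off all the deleted pieces by an isotopy supported in $W_0^* - F^*$. Indeed, it meets finitely many of them. Enclose one in a free ball, of type (b) if possible, and push the polyhedron radially out of the ball into a thin collar of its boundary. This collar misses all the deleted pieces, so the number of pieces that are met decreases.

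Applying this to singular disks shows that $F^*$ is injective in $W_0^*$, which gives (ii). Now apply it to a sphere in $W_0^* - F^*$. The moved sphere lies either in some $\inte Q_v$ or outside $P_0 \cup Q$, and in the latter case it lies in $M - P$. It bounds a free ball, by Lemma \ref{lem:good} in the first case and by the admissibility of $P$ in the second. Thus $W_0^*$ becomes irreducible when it is cut along the injective surface $F^*$. The usual innermost disk argument shows that $W_0^*$ itself is irreducible.

Finally, every point of $M$ is joined by a small path to $P \subseteq P_0^* \cup Q^*$, and every surviving $Q_v$ is small, connected, and meets $P_0^*$. So $P_0^*$ is admissible. This proves Proposition \ref{prop:design}. \qed

\section{The proof of Theorems \ref{teo:main} and \ref{teo:local} and Corollary \ref{cor:action}} \label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{teo:width}] The case $k = 1$ is Proposition \ref{prop:one}. Assume the result for some $k \leq 3$, and let $\alpha$ be given. Choose successively finer covers: $\alpha_1$ for $\alpha$ by Lemma \ref{lem:restrict}, $\alpha_2$ for $\alpha_1$ by Proposition \ref{prop:cut}, $\alpha_3$ for $\alpha_2$ by the inductive hypothesis, and $\beta$ for $\alpha_3$ by Proposition \ref{prop:design}.

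Let $P$ be $\beta$--admissible and of $\beta$--width at most $k+1$, and take $P_0$ and $R$ from Proposition \ref{prop:design}. There is an $\alpha_2$--matching over $P_0$. Hence there is an $\alpha_1$--matching over a domain containing $P_0 \cup R$, and this is an $\alpha$--matching over $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}] We may treat the components of $X$ separately. The domain $P = M$ is admissible for every cover and, by (C1), has width at most four. Theorem \ref{teo:width} gives a homeomorphism $g : N \to M$ with $pg$ $\alpha$--close to $q$. Take $h = g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:local}] A resolution restricts to a resolution of any open subset. Since $X$ is locally three dimensional, it is the union of four open sets, each a disjoint union of resolvable open sets and so itself resolvable. It therefore suffices to resolve $X = U_1 \cup U_2$, given resolutions $p_i : M_i \to U_i$.

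Put $V = U_1 \cap U_2$, and use a metric $d$ on $X$ in which closed bounded sets are compact. By Theorem \ref{teo:main} there is a homeomorphism $h : p_2^{-1}(V) \to p_1^{-1}(V)$ such that
\[ d(p_1h(x), p_2(x)) < \tfrac12 \min\{1, \dist(p_2(x), X - V)\}. \]
Define $p_2' : M_2 \to U_2$ to be $p_1h$ over $V$ and $p_2$ elsewhere. The estimate shows that $p_2'$ is continuous and proper. Each of its fibres is a fibre of $p_2$ or is homeomorphic to a fibre of $p_1$, so it is a resolution.

Now $p_1$ and $p_2'$ fit together to give a map $M_1 \cup_h M_2 \to X$, under which the preimage of $U_i$ is $M_i$. It follows that the glued space is Hausdorff, hence a $3$--manifold, and that the map is a resolution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:action}] The quotient $X/\Gamma$ is locally homeomorphic to $X$, so it has a resolution by Theorem \ref{teo:local}. Pulling it back to $X$ gives a resolution $q : N \to X$ that is equivariant for a free, properly discontinuous action on $N$. Take $h : M \to N$ from Theorem \ref{teo:main} and use it to transfer the action to $M$. Then $qh$ is equivariant and as close to $p$ as we wish.
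\end{proof}

\end{document}
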